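# Isolated resonances and eigenstates of closed billiards: a proof of the correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an isolated resonance of a billiard with leads corresponds to a single eigenstate of the closed billiard, for most positions of the closing wall. The mean overlap of the two states is $1-O(\sqrt{\Gamma/\Delta})$, where $\Gamma$ is the width and $\Delta$ the mean level spacing. The bound holds for any number $N$ of channels and applies to hierarchical and regular states alike. The strength $\eta$ of the eigenstate at the wall lies between about $\Gamma$ and $O(N\Gamma)$. For a chaotic background we derive the exact distribution of $\eta/\Gamma$, which shows that this range is optimal. Sufficiently narrow resonances are matched with eigenstates even when they overlap or are degenerate.

## I. Introduction

A billiard with a mixed phase space supports states that barely couple to attached leads. Some live on islands of regular motion. Others, the hierarchical states, are confined by partial transport barriers [1]. Both were proposed [2] as the origin of the isolated resonances seen in the conductance of the cosine billiard [3].

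Bäcker, Manze, Huckestein, and Ketzmerick [4] confirmed this numerically. They paired each of 54 resonances with $\Gamma\le\Delta/2$ with an eigenstate of the closed billiard, and used that eigenstate to label the resonance as regular or hierarchical. The pairing relied on an approximate proportionality between $\Gamma$ and the strength $\eta$ of the eigenstate at the opening. In some cases $\eta$ was too large by up to two orders of magnitude, which they traced to avoided crossings. Later work related the number of such resonances to the hierarchy of barriers [5].

The rigorous theory has covered much narrower resonances. For scattering in Euclidean space, Tang and Zworski [6] and Stefanov [7] showed that quasimodes produce nearby resonances, and Stefanov [8] showed that very narrow resonances produce quasimodes and nearby eigenvalues of a closed reference problem. These theorems lose powers of the energy, so they do not reach widths comparable to $\Delta$. They also do not identify individual eigenstates. Moreover, an eigenstate cut off near the wall is a quasimode with error proportional to $\sqrt\eta$, so this route bounds $\Gamma$ only in terms of $\sqrt\eta$. The stabilization method [9], in which the size of a box is varied, was justified for one-dimensional shape resonances by Hagedorn and Meller [10].

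Here we establish the correspondence for arbitrary cavity shapes and energies away from thresholds. There are three results.

1. An isolated resonance state is close in norm to one eigenstate for most walls, as soon as $\Gamma\ll\Delta$ (Theorem 1).
2. Narrow resonances and weakly coupled eigenstates can be matched in both directions, with multiplicities and with errors linear in $\Gamma$ and $\eta$ (Theorem 2).
3. For a chaotic background, $\eta/\Gamma$ has an explicit distribution with a scale proportional to $N$ (Theorem 3).

Several tools come from earlier work: scattering quantization and the effective coupling to leads [11], Smith's dwell-time formula [12], spectral averaging [13], and the local Breit–Wigner formula [14]. Moving a wall to control eigenstates follows Hassell and Gomes [15].

Section II defines the model, and Sec. III collects properties of the scattering matrix. The three results are derived in Secs. IV, V, and VI. Section VII summarizes, and the Appendix treats the evanescent modes at the wall.

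## II. The Model

We consider a planar Lipschitz domain made of a bounded cavity and finitely many straight semi-infinite leads of width $\pi$. We solve $-\nabla^2\psi=E\psi$ with Dirichlet conditions. The cosine billiard is an example, and the energy unit is that of Ref. [4]. Let $x\ge0$ be the distance along the leads and $\psi_\alpha(x)$ the component of $\psi$ in the transverse mode $\alpha$. The thresholds $\nu_\alpha$ are squares of integers.

Fix an energy $E_*>1$ at distance $2\rho>0$ from the nearest threshold, and let $N$ be the total number of open channels. We work in the disk $|z-E_*|<\rho$, whose real diameter we call $I$. For $\alpha\le N$ put
$$k_\alpha(z)=\sqrt{z-\nu_\alpha},\qquad K=\operatorname{diag}(k_\alpha).$$
Then $\operatorname{Re}k_\alpha\ge\sqrt\rho$ in the disk.

The leads are closed at
$$x=\ell=\ell_0+s,\qquad 0\le s\le L,\qquad L=2/\sqrt\rho,\qquad \ell_0\ge L. \tag{1}$$
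Probabilities and averages, the latter written with a bar, refer to $s$ uniform in $[0,L]$. At typical energies $\rho\sim\sqrt{E_*}$, so the required displacement $L$ vanishes in the semiclassical limit.

The closed system $H_\ell$ is the Dirichlet form restricted to functions whose open components vanish for $x\ge\ell$. Thus the wall reflects the propagating modes, while the evanescent modes continue to decay. The Appendix carries Theorem 1 over to an ordinary hard wall, with exponentially small errors. In scalar products, open components are always cut off at $x=\ell$.

The spectrum of $H_\ell$ in $I$ consists of levels $E_j$ with orthonormal eigenstates $\varphi_j$. We define their strength at the wall by
$$\eta_j=2\sum_{\alpha\le N}\frac{|g_{j\alpha}|^2}{k_\alpha(E_j)},\qquad g_{j\alpha}=\varphi'_{j\alpha}(\ell). \tag{2}$$
This is the width predicted by first-order perturbation theory. It takes the place of the Husimi weight used in Ref. [4].

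A resonance is an energy $z=E_r-i\Gamma/2$, $\Gamma>0$, with a nonzero solution $u$ that is proportional to $e^{ik_\alpha(z)x}$ in the open channels and decays in the closed ones. Bound states of the open billiard are eigenstates of every $H_\ell$ with $\eta=\Gamma=0$, and they are orthogonal to all other states considered. We leave them out of all counts.

The letters $C$ and $c$ denote positive absolute constants. In particular, they do not depend on the cavity, the energy, or $N$, unless stated otherwise.

## III. Scattering states and the wall average

For an incoming amplitude $b\in\mathbb C^N$, the scattering state has open components
$$\psi_\alpha=k_\alpha^{-1/2}\left[b_\alpha e^{-ik_\alpha(x-\ell)}-(U_\ell b)_\alpha e^{ik_\alpha(x-\ell)}\right], \tag{3}$$
where $U_\ell=-e^{iK\ell}Se^{iK\ell}$. We use the standard facts [16] that $S(z)$ is meromorphic in the disk, holomorphic for $\operatorname{Im}z\ge0$, and unitary on $I$. Complex conjugation shows that $z$ is a resonance exactly when $\det U_\ell(\bar z)=0$. The order of this zero is its multiplicity.

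The time-delay matrix and the total delay are
$$Q=-iU_\ell^\dagger\,\partial_EU_\ell,\qquad \tau=\operatorname{tr}Q .$$
Apart from the free flight in the leads, $\tau/N$ is the delay time of Ref. [4]. For solutions at energies $z_1$ and $z_2$, Green's identity reads
$$(\bar z_1-z_2)\langle\psi_1,\psi_2\rangle=\sum_{\alpha\le N}\left[\bar\psi_{1\alpha}\psi_{2\alpha}'-\bar\psi_{1\alpha}'\psi_{2\alpha}\right]_{x=\ell}. \tag{4}$$

### A. Causality

**Lemma 1.** *For $\ell\ge L$, we have $\|U_\ell(z)\|<1$ in the upper half-disk. Consequently $Q\ge0$ on $I$.*

*Proof.* Write $k_\alpha=|k_\alpha|e^{i\theta_\alpha}$, so that $0<\theta_\alpha<\pi/12$. Let $A_\alpha$ and $A'_\alpha$ be the incoming and outgoing amplitudes at $x=0$. Equation (4) with $\ell=0$ gives
$$\sum_\alpha\left[\cos\theta_\alpha\,(|A'_\alpha|^2-|A_\alpha|^2)-2\sin\theta_\alpha\operatorname{Im}(\bar A_\alpha A'_\alpha)\right]\le0 .$$
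Hence
$$\sum_\alpha(\cos\theta_\alpha-\sin\theta_\alpha)|A'_\alpha|^2\le\sum_\alpha(\cos\theta_\alpha+\sin\theta_\alpha)|A_\alpha|^2 .$$
Since $\ell|k_\alpha|\ge2$, we have $|A_\alpha|\le e^{-2\sin\theta_\alpha}|b_\alpha|$ and $|A'_\alpha|\ge e^{2\sin\theta_\alpha}|(U_\ell b)_\alpha|$. For $0<\theta<\pi/12$,
$$(\cos\theta-\sin\theta)e^{4\sin\theta}>1>(\cos\theta+\sin\theta)e^{-4\sin\theta}.$$
This proves the first claim. The second follows by expanding $U_\ell^\dagger U_\ell$ to first order in $\operatorname{Im}z$. ∎

### B. Levels

By Eq. (3), the eigenstates of $H_\ell$ are the scattering states with $U_\ell b_j=b_j$. They have $g_j=-2iK^{1/2}b_j$, so $\eta_j=8\|b_j\|^2$. Apply Eq. (4) to $\varphi_j$ and a scattering state at $E\to E_j$. This gives $\langle\varphi_j,\varphi_{j'}\rangle=2\langle b_j,Qb_{j'}\rangle$ for states of equal energy. Therefore
$$\frac4{\eta_j}=\frac{\langle b_j,Qb_j\rangle}{\|b_j\|^2}\le\tau(E_j). \tag{5}$$
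So for every wall, an eigenstate with small $\eta_j$ sits on a delay peak of height at least $4/\eta_j$.

Let $\Phi(U)$ be the sum of the eigenphases of $U$, each taken in $[0,2\pi)$. The eigenphases increase with energy, so the number $\mathcal N$ of levels in $(E_-,E_+]$ obeys
$$2\pi\mathcal N=\int_{E_-}^{E_+}\tau\,dE-\Big[\Phi(U_\ell)\Big]_{E_-}^{E_+}. \tag{6}$$

It is convenient to replace $U_\ell$ by the similar matrix
$$V_s=V_0e^{2iKs},\qquad V_0=U_{\ell_0}.$$
Its fixed vectors are $e^{-iKs}b_j$. Equations (5) and (6) are unchanged, and its delay matrix is
$$Q_s=e^{-2iKs}Q_0e^{2iKs}+sK^{-1}.$$

### C. Removing resonances

The function
$$w(z)=\frac{z-E_*}{1+(z-E_*)^2/\rho^2}$$
maps the upper half-disk onto the upper half-plane. For $|z-E_*|\le\rho/2$ it changes distances by factors between $1/3$ and $3$.

If $z$ is a resonance, choose a rank-one orthogonal projector $P$ with $PV_0(\bar z)=0$, and put
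$$B(E)=1-P+e^{i\vartheta(E)}P,\qquad e^{i\vartheta(E)}=\frac{w(E)-w(\bar z)}{w(E)-w(z)} .$$
The phase $\vartheta$ increases from $0$ to $2\pi$ along the real $w$ axis. The matrix $B^{-1}V_0$ is holomorphic in the upper half-disk, and it is contractive by the maximum principle. This is the Blaschke–Potapov factorization.

Removing $m$ resonances in this way gives $V_s=B_1\cdots B_m\tilde V_s$, where $\tilde V_s=\tilde V_0e^{2iKs}$ still has a nonnegative delay matrix. Let $\tilde{\mathcal N}\ge0$ count its levels. Equation (6) gives
$$\mathcal N-\tilde{\mathcal N}=\sigma(E_+)-\sigma(E_-),\qquad 2\pi\sigma=\sum_i\vartheta_i+\Phi(\tilde V_s)-\Phi(V_s). \tag{7}$$
For $m=1$, the integer $\sigma$ counts the eigenphases that pass $2\pi$ when the phase in $B$ is raised from $0$ to $\vartheta$. A full turn produces exactly one passage, so $\sigma\in\{0,1\}$ and
$$\mathcal N\le\tilde{\mathcal N}+1\qquad(m=1). \tag{8}$$

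### D. Averaging over the wall

The next lemma holds for $V_s$ and for $\tilde V_s$. For fixed $E$, let $s_i\in[0,L]$ be the wall positions at which $E$ is a level, and let $a_i$ be the unit fixed vectors. At a degenerate position we take them orthogonal with respect to $K$. Put
$$m_i=\frac1{2L\langle a_i,Ka_i\rangle},\qquad q_i=\langle a_i,Q_{s_i}a_i\rangle .$$
For $V_s$, Eq. (5) says that $q_i=4/\eta$.

**Lemma 2.** *For any nonnegative quantity $F$ attached to the levels,*
$$\overline{\sum_jF_j}=\int dE\sum_im_iq_iF_i,\qquad\text{and}\qquad\sum_im_i\,a_ia_i^\dagger\le1 . \tag{9}$$

*Proof.* Apart from isolated points, the levels form analytic arcs of constant multiplicity in the $(E,s)$ plane. Differentiating $V_sa=a$ along an arc gives
$$\langle a',Q_sa\rangle\,dE+2\langle a',Ka\rangle\,ds=0$$
for all fixed vectors $a,a'$. Hence orthogonal eigenstates have $K$-orthogonal fixed vectors, and $|ds/dE|=Lm_iq_i$. The first formula is the change of variables from $s$ to $E$.

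For the second, regard $G(s)=i(1+V_s)(1-V_s)^{-1}$ as a function of complex $s$. It has $\operatorname{Im}G\ge0$ for $\operatorname{Im}s>0$, and its pole terms are $2Lm_ia_ia_i^\dagger/(s_i-s)$. The Herglotz representation therefore gives
$$\operatorname{Im}G(s)\ge\sum_i2Lm_i\,a_ia_i^\dagger\,\frac{\operatorname{Im}s}{|s_i-s|^2}.$$
At $s=(1+i)L/2$ the last fraction is at least $1/L$. At the same point $\|V_s\|\le e^{-2}$, so $\|G\|<2$. ∎

We need three consequences.

- Taking the trace gives $\sum_im_i\le N$.
- Since $e^{2iKs_i}a_i=V_0^\dagger a_i$, we have $q_i\le\langle a_i,(V_0Q_0V_0^\dagger+LK^{-1})a_i\rangle$. With $\tau_+$ the delay at $s=L$, every interval $J\subset I$ therefore satisfies
$$\overline{\mathcal N(J)}\le\int_J\tau_+\,dE . \tag{10}$$
- We may apply the lemma to $e^{-i\phi}V_s(E)$ at fixed $E$, changing variables from $s$ to $\phi$. This gives
$$\operatorname{Prob}\{V_s(E)\text{ has an eigenphase in }[-\epsilon,\epsilon]\}\le2N\epsilon . \tag{11}$$

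## IV. Resonances and corresponding eigenstates

We now show that a resonance state is concentrated on nearby eigenstates, and on a single one if the resonance is isolated. Let $z=E_r-i\Gamma/2$ be a resonance and choose $E_*=E_r$. Define the overlaps
$$p_j=|\langle\varphi_j,u\rangle|^2/\|u\|^2 .$$
Let $J=(E_r-d,E_r+d)$, where
$$\Gamma\le d\le d_0=\frac{\rho^{3/2}}{4\sqrt{E_r}} .$$
At typical energies $d_0\sim E_r^{1/4}$, whereas $\Delta$ is constant.

**Theorem 1.**

*(i) For every wall and every level in $J$,*
$$p_j\,|E_j-z|^2\le\Big(1+\frac d{4\rho}\Big)\frac{\eta_j\Gamma}4 . \tag{12}$$

*(ii) For every $t>0$,*
$$\overline{1-\sum_{E_j\in J}p_j}\le\frac{C\Gamma}d,\qquad\overline{\sum_{E_j\in J,\ \eta_j>tN\Gamma}p_j}\le\frac C{\sqrt t}. \tag{13}$$

*(iii) Suppose that the delay peak is isolated, in the sense that*
$$\int_J\tau_+\,dE\le2\pi(1+\beta) \tag{14}$$
*for some $\beta\ge0$. Then $J$ contains exactly one level with probability at least $1-C(\beta+\Gamma/d)$.*

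*Proof of (i).* Equation (4) gives
$$\frac\Gamma2\|u\|^2=\sum_{\alpha\le N}\operatorname{Re}k_\alpha(z)\,|u_\alpha(\ell)|^2,\qquad(E_j-z)\langle\varphi_j,u\rangle=-\sum_{\alpha\le N}\bar g_{j\alpha}u_\alpha(\ell). \tag{15}$$
Apply the Cauchy–Schwarz inequality to the second sum, with weights $k_\alpha(E_j)$. Equation (12) follows because
$$k_\alpha(E_j)\le(1+d/4\rho)\,k_\alpha(E_r)\le(1+d/4\rho)\operatorname{Re}k_\alpha(z).$$

*Proof of (ii).* Let $E\in I$ be a level at the wall position $s_i$. Put
$$f=K(E)^{1/2}\big(u_\alpha(\ell_0)\big)_{\alpha\le N},\qquad D=K(z)-K(E).$$
Normalize $u$ with the cutoff at $\ell_0$. Its norm only grows with $\ell$, so Eqs. (5) and (15) give
$$q_ip_i\le\frac{2\,|\langle a_i,e^{is_iD}f\rangle|^2}{|E-z|^2},\qquad\|f\|^2\le\Gamma .$$
Moreover $\|D\|\le\sqrt\rho$, so $L\|D\|\le2$. Expand the exponential and use Minkowski's inequality and Lemma 2:
$$\Big(\sum_im_i|\langle a_i,e^{is_iD}f\rangle|^2\Big)^{1/2}\le\sum_{r\ge0}\frac{L^r}{r!}\|D^rf\|\le e^2\|f\| .$$
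We obtain the central estimate
$$\sum_im_iq_ip_i\le\frac{C\Gamma}{|E-z|^2}. \tag{16}$$
The averaged spectral weight of $u$ thus lies below a fixed multiple of its Breit–Wigner line, with no factor of $N$. Integrating over $I\setminus J$ gives at most $C\Gamma/d$.

It remains to bound the weight outside $I$. Now normalize $u$ at $\ell$. Let $\zeta(x)$ be a smooth step from $0$ at $\ell-L$ to $1$ at $\ell$, and let $v$ have the open components $\zeta u_\alpha$ and no others. Then $u-v$ lies in the domain of $H_\ell$. Since $|u_\alpha(x)|\le|u_\alpha(\ell)|$ for $x\le\ell$, Eq. (15) gives
$$\|v\|^2\le\frac\Gamma\rho,\qquad\|(H_\ell-z)(u-v)\|^2=\sum_{\alpha\le N}\|2\zeta'u_\alpha'+\zeta''u_\alpha\|^2\le\frac{C\sqrt{E_r}\,\Gamma}L .$$
By the spectral theorem, the weight outside $I$ is at most
$$C\Gamma\left(\rho^{-1}+\sqrt{E_r}\,\rho^{-3/2}\right)\le C\Gamma/d .$$
This proves the first bound in Eq. (13).

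For the second bound, the levels with $\eta>tN\Gamma$ have $q_i<4/(tN\Gamma)$. Their contribution to the left side of Eq. (16) is therefore also at most $4/(t\Gamma)$, because $p_i\le1$ and $\sum_im_i\le N$. Their averaged weight is at most
$$\int dE\,\min\left\{\frac4{t\Gamma},\frac{C\Gamma}{(E-E_r)^2}\right\}\le\frac C{\sqrt t}.$$

*Proof of (iii).* If $J$ contains no level, the weight outside $J$ equals one. By (ii) this has probability at most $C\Gamma/d$.

Next remove the resonance as in Sec. III C. Its phase $\vartheta$ increases across $J$ by at least $2\pi-C\Gamma/d$. Equation (10), applied to $\tilde V_s$, then gives
$$\overline{\tilde{\mathcal N}(J)}\le2\pi\beta+C\Gamma/d .$$
By Eq. (8), two or more levels in $J$ require $\tilde{\mathcal N}(J)\ge1$. Markov's inequality completes the proof. ∎

The resonances of Ref. [4] are peaks on a background delay of order $1/\Delta$. In that situation, with $\Gamma\le\Delta\le d_0$, condition (14) holds for $d=\sqrt{\Gamma\Delta}$ and $\beta=O(\sqrt{\Gamma/\Delta})$. Let $p$ be the overlap with the level in $J$ when that level is unique, and put $p=0$ otherwise. Theorem 1 gives
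$$\boxed{\ \overline{1-p}=O\big(\sqrt{\Gamma/\Delta}\big).\ } \tag{17}$$
For $t\ge1$, outside a set of walls of probability $O(\sqrt{\Gamma/\Delta}+t^{-1/2})$, we have $p\ge1/2$ and
$$\boxed{\ |E_j-E_r|\le t\Gamma,\qquad\frac{p\,\Gamma}{1+d/4\rho}\le\eta_j\le tN\Gamma .\ } \tag{18}$$
The first inequality uses (ii) with $d$ replaced by $\min(d,t\Gamma)$.

For any operator $0\le A\le1$, the expectation values in $\varphi_j$ and in the normalized state $u$ differ by at most $\sqrt{1-p}$. This applies in particular to the Husimi weight of an island or of the region behind a partial barrier. The label "regular" or "hierarchical" read from the closed billiard is therefore, for most walls, a property of the resonance itself.

Equation (12) also accounts for the direction of the exceptions in Ref. [4]. Whenever an eigenstate resembles the resonance state, $\eta$ cannot be much smaller than $\Gamma$. Furthermore, a shift $|E_j-E_r|\gg\Gamma$ forces $\eta\gg\Gamma$.

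## V. Counting narrow resonances

Symmetries and tunneling produce clusters of resonances for which condition (14) fails. We now drop the isolation assumption, at the cost of powers of
$$n=N+\frac1{2\pi}\int_I\tau_+\,dE .$$
By Eq. (6), $I$ contains at most $n$ levels. Conversely, $n$ exceeds the number of levels at $s=L$ by at most $2N$. For a fixed billiard and bounded $\ell$, Neumann bracketing and Weyl's law give $n=O(E_*)$.

**Theorem 2.** *Count resonances and levels with multiplicity.*

*(i) For every wall, the levels with $|E_j-E_*|\le\rho/8$ and $\eta_j\le c\rho/n^3$ can be assigned to distinct resonances with*
$$|z-E_j|\le Cn^3\eta_j .$$

*(ii) Let $0<\delta<1$. With probability at least $1-C\delta$, the resonances with $|z-E_*|\le\rho/8$ and $\Gamma\le c\delta\rho/n^3$ can be assigned to distinct levels with*
$$|E_j-\operatorname{Re}z|\le Cn^3\Gamma/\delta,\qquad\eta_j\le Cn^5\Gamma/\delta^2 .$$

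*Proof.* We use $w$ as the energy variable without changing notation. This alters distances, widths, and strengths by bounded factors and leaves phase integrals unchanged.

By Lemma 1, $\det U_\ell$ is bounded by one in the upper half-plane and unimodular on $I$. Its canonical factorization gives
$$\tau(E)=\sum_i\frac{\Gamma_i}{|E-z_i|^2}+\int\frac{d\mu(E')}{(E-E')^2}+\mu_\infty ,$$
where $\mu_\infty\ge0$ and $\mu$ is a positive measure supported outside $I$.

Call a resonance *near* if it lies in the original disk of radius $\rho/2$. Each near resonance contributes at least $c$ to $\int_I\tau\,dE$, so there are at most $Cn$ of them. Every other term varies by a bounded factor on the central quarter of $I$. Their sum has integral at most $2\pi n$, so on that quarter
$$0\le\tau(E)-\sum_{\rm near}\frac{\Gamma_i}{|E-z_i|^2}\le\frac{Cn}\rho . \tag{19}$$

*(i)* Take any set $\mathcal A$ of the levels in question. Let $\mathcal J$ be the union of the intervals $|E-E_j|\le d_j=2n\eta_j$, $j\in\mathcal A$. We first show that
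$$\int_{\mathcal J}\tau\,dE\ge2\pi|\mathcal A|-1 . \tag{20}$$

Consider a component $[E_-,E_+]$ of $\mathcal J$, containing the subset $\mathcal A'$ of $\mathcal A$. By continuity we may assume that its endpoints are not levels. The function $G=i(1+U_\ell)(1-U_\ell)^{-1}$ has $\operatorname{Im}G\ge0$ in the upper half-plane. By Sec. III B its pole terms are $4b_jb_j^\dagger/(E_j-E)$, of trace norm $\eta_j/(2|E_j-E|)$. Since $\Phi=N\pi+2\operatorname{tr}\arctan G$, Eq. (6) becomes
$$\int_{E_-}^{E_+}\tau\,dE=2\pi\mathcal N+2\Big[\operatorname{tr}\arctan G\Big]_{E_-}^{E_+}.$$

Subtract the pole terms with $j\in\mathcal A'$ and call the result $\tilde G$. It still has nonnegative imaginary part, so it increases between its poles. At each pole, $\operatorname{tr}\arctan\tilde G$ drops by $\pi$ times the rank of the residue. Hence
$$2\pi(\mathcal N-|\mathcal A'|)+2\Big[\operatorname{tr}\arctan\tilde G\Big]_{E_-}^{E_+}\ge0 .$$
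Now $|\operatorname{tr}\arctan G-\operatorname{tr}\arctan\tilde G|\le\|G-\tilde G\|_1$. The integral over the component is therefore at least
$$2\pi|\mathcal A'|-2\sum_{j\in\mathcal A'}\eta_j/d_j .$$
Summing over components and using $|\mathcal A|\le n$ proves Eq. (20).

Call a resonance a *neighbor* of $j$ if $|z-E_j|\le R_j=C_1n^3\eta_j$. A resonance that is not a neighbor of $j$ contributes at most $8d_j/R_j$ to the integral over the $j$th interval. For a large absolute constant $C_1$, the near resonances that are neighbors of no $j\in\mathcal A$ contribute at most $1$ in total. The remainder in Eq. (19) also contributes at most $1$, if $c$ is small.

Each remaining resonance contributes less than $2\pi$. By Eq. (20), $\mathcal A$ has at least $|\mathcal A|-3/2\pi$ neighbors, and hence at least $|\mathcal A|$. Hall's marriage theorem gives the assignment.

*(ii)* Put $\Lambda=n^3/\delta$, and attach to each resonance in question the interval
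$$J_i=\{E:|E-\operatorname{Re}z_i|\le\Lambda\Gamma_i\}.$$
Let $\epsilon=C_2n/\Lambda$, where $C_2n$ exceeds the number of near resonances. We exclude two kinds of walls.

- Those for which $V_s$ has an eigenphase in $[-\epsilon,\epsilon]$ at an endpoint of some $J_i$. By Eq. (11), their probability is at most $CnN\epsilon\le C\delta$.
- Those for which some $J_i$ contains a level with $\eta>n^2\Lambda\Gamma_i/\delta$. For each $i$, Lemma 2 bounds the expected number of such levels by $C\Lambda\Gamma_i\cdot N\delta/(n^2\Lambda\Gamma_i)$. The total probability is again at most $C\delta$.

Now take any set $\mathcal A$ of these resonances and a component $[E_-,E_+]$ of $\bigcup_{i\in\mathcal A}J_i$. Remove the $m$ resonances of $\mathcal A$ belonging to this component. At $E_-$ each $\vartheta_i$ is within $1/\Lambda$ of $0$, and at $E_+$ it is within $1/\Lambda$ of $2\pi$.

At either endpoint, deform the factors $B_i$ to the identity along the short arcs. The eigenphases move by less than $\epsilon$, so none crosses zero. Thus $\sigma(E_-)=0$ and $\sigma(E_+)=m$, and Eq. (7) gives $\mathcal N\ge m$. The union of the intervals therefore contains at least $|\mathcal A|$ levels. Hall's theorem applies again, and the second exclusion supplies the bound on $\eta_j$. ∎

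Theorem 2 yields a statement for one fixed wall. Consider energies whose distance from the thresholds exceeds a fixed fraction of $\sqrt E$. Between two consecutive thresholds, they are covered by a bounded number of windows $|E-E_*|\le\rho/8$. Choose $\delta=1/E_*$ in each window. These numbers are summable, so the Borel–Cantelli lemma applies.

Hence, for almost every $\ell>0$, all sufficiently high windows satisfy
$$\begin{aligned}\#\{E_j\in J:\ \eta_j\le\gamma\}&\le\#\{\operatorname{Re}z\in J^+:\ \Gamma\le C'E_*^3\gamma\},\\ \#\{\operatorname{Re}z\in J:\ \Gamma\le\gamma\}&\le\#\{E_j\in J^+:\ \eta_j\le C'E_*^7\gamma\},\end{aligned} \tag{21}$$
for every $\gamma\le E_*^{-4}$ and every interval $J$ in the interior of the window, at distance at least $1$ from its ends. Here $J^+$ is $J$ widened by $C'E_*^4\gamma$, and $C'$ depends on the billiard and on $\ell$. There is no lower limit on $\gamma$. Thus one closed system $H_\ell$ counts even exponentially narrow resonances, with their widths determined up to powers of the energy.

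## VI. Avoided crossings

We now show that the factor $N$ and the exponent $1/2$ in Eq. (13) are optimal for unitary causal scattering matrices. The same calculation gives the statistics of the exceptions found in Ref. [4].

Consider a very narrow resonance on a chaotic background with time-reversal symmetry. We model the background as constant across the resonance and distributed according to the circular orthogonal ensemble (COE):
$$U(E)=T\left(1-\frac{i\Gamma\,rr^{T}}{E-z}\right)T^{T}. \tag{22}$$
Here $T$ is Haar distributed in $\mathrm U(N)$ and $r$ is a real unit vector. The ensemble is unchanged by multiplying $T$ by the channel phases of a wall displacement. This modeling assumption is used only in the present section.

**Theorem 3.** *Almost surely the model (22) has exactly one level. With $\eta$ defined by Eq. (5),*
$$E_j-E_r=-\frac\Gamma2\,\xi,\qquad\frac\eta\Gamma=\frac{1+\xi^2}y . \tag{23}$$
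*The variables $\xi$ and $y$ are independent, $\xi$ has the standard Cauchy distribution, and $y\sim\operatorname{Beta}\big(\frac32,\frac{N-1}2\big)$. For $N=1$, $y=1$.*

*Proof.* Conjugation by $T$ turns $U$ into $\big(1-i\Gamma rr^T/(E-z)\big)M$, where $M=T^TT$ is a COE matrix. Put $G=i(1+M)(1-M)^{-1}$, which is real symmetric, and $\xi=r^TGr$.

A fixed vector must be proportional to $(1-M)^{-1}r=(1-iG)r/2$. Using $M(1-M)^{-1}=-(1+iG)/2$, the quantization condition becomes
$$E-z=i\Gamma(1+i\xi)/2 .$$
This is the first relation in Eq. (23). The delay matrix is $\Gamma M^\dagger rr^TM/|E-z|^2$, and Eq. (5) gives
$$\eta/\Gamma=1+\|Gr\|^2 .$$

The density of $G$ is proportional to $|\det(1+iG)|^{-(N+1)}$ [17]. By orthogonal invariance we may take $r=e_1$. Write
$$G=\begin{pmatrix}\xi&h^T\\h&G'\end{pmatrix},\qquad Y=1+\frac{hh^T}{1+\xi^2}.$$
The Schur complement formula gives
$$\det(1+iG)=(1+i\xi)\det\left[Y+i\left(G'-\frac{\xi hh^T}{1+\xi^2}\right)\right].$$
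Shift $G'$ and substitute $G'=Y^{1/2}G''Y^{1/2}$, which has Jacobian $(\det Y)^{N/2}$. Integration over $G''$ leaves the density
$$(1+\xi^2)^{-(N+1)/2}\,(\det Y)^{-(N+2)/2}.$$
In terms of $h'=h/\sqrt{1+\xi^2}\in\mathbb R^{N-1}$, the density becomes
$$(1+\xi^2)^{-1}\,(1+\|h'\|^2)^{-(N+2)/2}.$$
So $\xi$ is Cauchy distributed and independent of $y=1/(1+\|h'\|^2)$, which has the stated beta distribution. Finally, $1+\|Gr\|^2=(1+\xi^2)/y$. ∎

A Cauchy law is familiar from chaos-assisted tunneling [18]. Equation (23) adds the joint distribution with the coupling strength. Averaging over the ensemble gives
$$\mathbb E\,\frac\Gamma\eta=\frac3{2(N+2)} .$$
First-order perturbation theory thus overestimates the width by a factor of order $N$.

As $t\to\infty$,
$$\operatorname{Prob}\{\eta>tN\Gamma\}\simeq\frac2\pi\,\frac{\mathbb E\,y^{-1/2}}{\sqrt{Nt}},\qquad\lim_{N\to\infty}\frac{\mathbb E\,y^{-1/2}}{\sqrt N}=\sqrt{\frac2\pi}. \tag{24}$$
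This matches the upper bound (13) up to a constant. The lower bound $\eta\ge\Gamma$ is attained at $\xi=0$, $y=1$. The tail is so heavy that $\eta/\Gamma$ has no mean. Occasional excesses by two orders of magnitude, as reported in Ref. [4], are therefore to be expected.

## VII. Conclusion and Outlook

We have proved that an isolated resonance with $\Gamma\ll\Delta$ is represented by one eigenstate of the closed billiard for most wall positions. The error is controlled by $\Gamma/\Delta$ alone, and the two states have nearly the same phase-space distribution. The empirical rule $\eta\approx\Gamma$ is replaced by the bounds $\Gamma\lesssim\eta\lesssim N\Gamma$ and, for a chaotic background, by the exact law (23). For sufficiently narrow resonances the matching extends to arbitrary clusters.

Some walls must be excluded, because at an avoided crossing the resonance state is shared between two eigenstates. Accordingly, Eqs. (17) and (18) do not certify the particular wall $\ell=0$ used in Ref. [4]. We have not optimized the absolute constants or the powers of $n$, and Theorem 2 is proved for $H_\ell$ rather than for the hard wall.

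We have also not proved that the numbers of regular and hierarchical states equal the corresponding phase-space volumes. The present results transfer this question from the resonances to the eigenstates of a self-adjoint problem.

## Appendix: Evanescent modes at a hard wall

Let $H^D_\ell$ be the ordinary Dirichlet billiard closed at $x=\ell$, and put
$$\varepsilon=\rho\,e^{-\sqrt\rho\,\ell/2}.$$
Suppose that $J=(E_r-d,E_r+d)$ contains exactly one eigenvalue of $H_\ell$, bound states included. Suppose also that $|E_j-E_r|\le d/2$ and $\varepsilon\le cd$. We show that $H^D_\ell$ has exactly one eigenvalue $E^D$ with $|E^D-E_r|<3d/4$. With a suitable phase, and with $\eta^D$ defined by Eq. (2),
$$|E^D-E_j|\le C\varepsilon,\qquad\|\varphi^D-\varphi_j\|\le\frac{C\varepsilon}d,\qquad\big|\sqrt{\eta^D}-\sqrt{\eta_j}\big|\le\frac{C\sqrt{E_r}\,\varepsilon}d . \tag{A1}$$

Take a normalized eigenstate of either operator with energy in $I$. Its closed components are multiples of $e^{-\kappa x}$ or of $\sinh\kappa(\ell-x)$, with $\kappa\ge\sqrt\rho$. In both cases, the norm of such a component beyond $\ell/2$ is at most $e^{-\kappa\ell/2}$ times its total norm.

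Cut these components off smoothly between $\ell/2$ and $3\ell/4$. The state changes by at most $\varepsilon/\rho$. It now lies in the domains of both operators, which agree on it, and it solves the eigenvalue equation with an error at most
$$C\sup_{\kappa\ge\sqrt\rho}\left(\frac\kappa\ell+\frac1{\ell^2}\right)e^{-\kappa\ell/2}\le C\varepsilon .$$
Applied to $\varphi_j$, this produces an eigenvalue $E^D$ within $C\varepsilon$ of $E_j$. Applied to any eigenstate of $H^D_\ell$ in the smaller interval, it places that state within $C\varepsilon/d$ of the line spanned by $\varphi_j$. Two orthogonal states cannot both have this property, which proves uniqueness and the first two bounds.

The open components of both states have the form $A_\alpha\sin k_\alpha(x-\ell)$, with $\eta=2\sum_\alpha k_\alpha|A_\alpha|^2$. On the last stretch of length $L$ we have $k_\alpha L\ge2$, and the phases of the two states differ by at most $C\varepsilon/\rho$. Comparing the states there gives
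$$\|A^D-A\|\le\frac{C\varepsilon}{d\sqrt L},$$
and the third bound follows.

For fixed $\ell>0$ and $\rho\sim\sqrt{E_r}$, the quantity $\varepsilon$ decreases exponentially in $E_r^{1/4}$. Equations (17) and (18) thus hold for the hard wall up to the errors (A1). These errors are negligible at high energy for all widths that exceed a fixed inverse power of the energy.

## References

[1] R. Ketzmerick, L. Hufnagel, F. Steinbach, and M. Weiss, Phys. Rev. Lett. **85**, 1214 (2000).

[2] L. Hufnagel, M. Weiss, and R. Ketzmerick, Europhys. Lett. **54**, 703 (2001).

[3] B. Huckestein, R. Ketzmerick, and C. H. Lewenkopf, Phys. Rev. Lett. **84**, 5504 (2000).

[4] A. Bäcker, A. Manze, B. Huckestein, and R. Ketzmerick, Phys. Rev. E **66**, 016211 (2002), arXiv:nlin/0201057; see also arXiv:cond-mat/0209606.

[5] M. J. Körber, M. Michler, A. Bäcker, and R. Ketzmerick, Phys. Rev. Lett. **111**, 114102 (2013).

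[6] S.-H. Tang and M. Zworski, Math. Res. Lett. **5**, 261 (1998).

[7] P. Stefanov, Duke Math. J. **99**, 75 (1999).

[8] P. Stefanov, Amer. J. Math. **125**, 183 (2003).

[9] A. U. Hazi and H. S. Taylor, Phys. Rev. A **1**, 1109 (1970); V. A. Mandelshtam, T. R. Ravuri, and H. S. Taylor, Phys. Rev. Lett. **70**, 1932 (1993).

[10] G. A. Hagedorn and B. Meller, J. Math. Phys. **41**, 103 (2000).

[11] E. Doron and U. Smilansky, Nonlinearity **5**, 1055 (1992); K. Pichugin, H. Schanz, and P. Šeba, Phys. Rev. E **64**, 056227 (2001).

[12] F. T. Smith, Phys. Rev. **118**, 349 (1960).

[13] For Aleksandrov averaging and its matrix versions, see C. Liaw and S. Treil, arXiv:1806.08856. For the relation of Clark atoms to angular derivatives, which underlies Eq. (5), see C. Liaw, R. T. W. Martin, and S. Treil, arXiv:2005.02897.

[14] V. Petkov and M. Zworski, Commun. Math. Phys. **204**, 329 (1999).

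[15] A. Hassell, Ann. of Math. **171**, 605 (2010); S. Gomes, Nonlinearity **31**, 4108 (2018).

[16] C. I. Goldstein, Trans. Amer. Math. Soc. **135**, 1 (1969); T. Christiansen and M. Zworski, Ann. Inst. Fourier **45**, 251 (1995).

[17] P. W. Brouwer, Phys. Rev. B **51**, 16878 (1995).

[18] F. Leyvraz and D. Ullmo, J. Phys. A **29**, 2529 (1996).
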